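\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\calC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}

\title{Nearly Tight Query Bounds for 3D Local Minimization\\ with Deterministic Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of value and gradient queries that a deterministic algorithm needs in order to minimize locally a smooth function of three variables. We prove that finding an $\eps$-local minimum requires $\Omega(\eps^{-2}/\log^3(1/\eps))$ queries on $\R^3$ and $\Omega(\eps^{-1}/\log^3(1/\eps))$ queries on the unit cube. Both bounds are tight up to the logarithmic factor; the best previous exponents were about $1.56$ and $0.88$. The same lower bounds hold for finding an $\eps$-stationary point when the Hessian is bounded only from above, so under this assumption gradient descent has the optimal exponent already in dimension three. The exponent for stationary points under a two-sided Hessian bound remains open. Our results show that a polynomially faster algorithm for that problem would have to use the lower bound on the Hessian and would have to return saddle points.
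\end{abstract}

\section{Introduction}

This paper is about the query complexity of computing local solutions of
\begin{equation}\label{eq:problem}
\min_{x\in K} f(x),
\end{equation}
where $K$ is $\R^d$ or $[0,1]^d$, the dimension $d$ is fixed, and $f$ is a possibly nonconvex function with a $1$-Lipschitz gradient. On $\R^d$ we also assume $f(0)-\inf f\le 1$. The study of Problem~\eqref{eq:problem} in fixed dimension goes back to Vavasis \cite{Vav93}. Two solution concepts are relevant for us.

\begin{definition}[Local Solutions]\label{def:solutions}
A point $x\in K$ is \emph{$\eps$-stationary} if $\langle\nabla f(x),y-x\rangle\ge-\eps\|y-x\|$ for all $y\in K$. It is an \emph{$\eps$-local minimum} if
\[
f(y)>f(x)-\eps^2/2\qquad\text{for all }y\in K\text{ with }\|y-x\|\le\eps .
\]
\end{definition}

The second notion is the approximate local minimum of Daskalakis, Skoulakis, and Zampetakis \cite{DSZ21}, taken at the boundary of what they call the local regime. The two notions are very close. A projected gradient step turns an $\eps$-local minimum into a $2\eps$-stationary point. Moreover, if $\eps^2/2$ is replaced by $(1+\kappa)\eps^2/2$ for any constant $\kappa>0$, the two problems become equivalent up to constant factors in $\eps$ (Fact~\ref{fact:compare}). Among points with zero gradient, the second definition rejects only those from which $f$ falls as fast as smoothness permits.

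Gradient descent finds an $\eps$-stationary point on $\R^d$ with $O(\eps^{-2})$ queries. This is optimal when $d$ may grow with $1/\eps$ \cite{CDHS20}, but it is not optimal in low dimension: $O(\log(1/\eps))$ queries suffice on the line \cite{CBS23} and $O(1/\eps)$ in the plane \cite{HZ23}. Hollender and Zampetakis \cite{HZ23} asked for the complexity in dimension $d\ge3$ and singled out the case $d=3$. Ou, Paudice, and Wang \cite{OPW26} recently determined the deterministic exponent for every $d\ge4$. For $d=3$ they place it in the interval $[(\sqrt{17}-1)/2,\,2]$ on $\R^3$ and in $[5-\sqrt{17},\,1]$ on the cube, and they leave the gap open. No better lower bound was known for local minima. This leads to the following question.

\begin{center}
\emph{Can a deterministic algorithm solve Problem~\eqref{eq:problem} locally in dimension three\\ with polynomially fewer than $\eps^{-2}$ queries on $\R^3$, or $\eps^{-1}$ queries on the cube?}
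\end{center}

We show that the answer is no for $\eps$-local minima. We also show that it is no for $\eps$-stationary points of functions that satisfy only $\nabla^2f\preceq I$, which is the assumption used in the analysis of gradient descent. We do \emph{not} settle the version stated in \cite{OPW26}, in which the Hessian is bounded on both sides and every stationary point is accepted. Remark~\ref{rem:open} explains where our construction stops.

\paragraph{Further related work.}
On the square, Vavasis \cite{Vav93} proved an $\Omega(\eps^{-1/2})$ lower bound by making the algorithm chase a path that is extended in response to its queries, following Hirsch, Papadimitriou, and Vavasis \cite{HPV89}. Bubeck and Mikulincer \cite{BM20} matched this bound up to a logarithmic factor by trapping the gradient flow, and the logarithm was removed in \cite{HZ23}. On $[0,1]^3$ these trapping algorithms use $\widetilde O(1/\eps)$ queries. Bubeck and Mikulincer also extended the planar lower bound to randomized algorithms, using the unpredictable walks of \cite{BPP98}.

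\paragraph{Recent progress in fixed dimension.}
For randomized algorithms, the exponent on $\R^d$ is two when $d\ge7$ \cite{ZLS26,OPW26} and when $d=6$ \cite{OPW26}. In dimension three, randomized algorithms find stationary points with exponent $(\sqrt{13}-1)/2$ on $\R^3$ and $(5-\sqrt{13})/2$ on the cube, and both exponents are optimal \cite{OPW26}. Sun and Bao \cite{SB26} determined the deterministic complexity on the cube in every dimension for functions with a Lipschitz Hessian and a second-order oracle. That is a different function class, and their result does not cover ours.

\section{Preliminaries}\label{sec:prelim}

All norms are Euclidean. A query at $x\in K$ returns $f(x)$ and $\nabla f(x)$. We count only queries, and the output of an algorithm need not have been queried.

\paragraph{Smoothness.} A differentiable function $f$ is \emph{$L$-smooth} if $\nabla f$ is $L$-Lipschitz. It is \emph{upper $L$-smooth} if
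\[
f(y)\le f(x)+\langle\nabla f(x),y-x\rangle+\tfrac L2\|y-x\|^2\qquad\text{for all }x,y .
\]
Every $L$-smooth function is upper $L$-smooth, and so is every $C^2$ function with $\nabla^2f\preceq LI$.

\begin{tcolorbox}[colback=gray!15,colframe=black,boxrule=0.5pt,title=$\mathsf{3D\text{-}LocalMin}$]
\textbf{Input:} $\eps>0$, a domain $K\in\{\R^3,[0,1]^3\}$, and query access to a $1$-smooth function $f$ on $K$. If $K=\R^3$, then $f(0)-\inf f\le1$.\\
\textbf{Output:} An $\eps$-local minimum of $f$.
\end{tcolorbox}

\begin{tcolorbox}[colback=gray!15,colframe=black,boxrule=0.5pt,title=$\mathsf{3D\text{-}UpperStationary}$]
\textbf{Input:} As above, except that $f$ is only upper $1$-smooth.\\
\textbf{Output:} An $\eps$-stationary point of $f$.
\end{tcolorbox}

\begin{fact}\label{fact:compare}
Let $f$ be $1$-smooth on a closed convex set $K$, let $\kappa\ge0$, and consider the condition
\begin{equation}\label{eq:relaxed}
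f(y)>f(x)-(1+\kappa)\eps^2/2\qquad\text{for all }y\in K\text{ with }\|y-x\|\le\eps .
\end{equation}
If $x$ satisfies \eqref{eq:relaxed}, then the projection $x^+$ of $x-\nabla f(x)$ onto $K$ is $(2+\kappa)\eps$-stationary. If $\kappa>0$, then every $(\kappa\eps/4)$-stationary point satisfies \eqref{eq:relaxed}.
\end{fact}

\begin{proof}
Let $m=\|x^+-x\|$. The projection satisfies $\langle\nabla f(x)+x^+-x,\,u-x^+\rangle\ge0$ for all $u\in K$. Hence $x^+$ is $2m$-stationary, and $\langle\nabla f(x),x^+-x\rangle\le-m^2$. If $m\ge\eps$, a step of length $\eps$ from $x$ towards $x^+$ decreases $f$ by at least $\eps m-\eps^2/2$. So \eqref{eq:relaxed} forces $m<(1+\kappa/2)\eps$. The second claim follows from $f(y)\ge f(x)+\langle\nabla f(x),y-x\rangle-\|y-x\|^2/2$.
\end{proof}

\paragraph{Convex analysis.} We use the following standard facts; see \cite{HUL01} for the first and \cite{BC17} for the second.

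\begin{fact}\label{fact:convex}
Let $\Phi(y)=\max_{(p,c)\in Q}(\langle p,y\rangle-c)$, where $Q\subset\R^3\times\R$ is compact and nonempty.
\begin{enumerate}
\item The subdifferential $\partial\Phi(y)$ is the convex hull of the vectors $p$ for which some $(p,c)\in Q$ attains the maximum at $y$.
\item The minimum $M(w)=\min_y\big(\Phi(y)+\frac12\|y-w\|^2\big)$ is attained at a unique point $y=\prox(w)$, characterized by $w-y\in\partial\Phi(y)$. The function $M$ is differentiable with $\nabla M(w)=w-\prox(w)$, and the map $w\mapsto2\prox(w)-w$ is $1$-Lipschitz.
\end{enumerate}
\end{fact}

\section{Main Contributions}\label{sec:main}

Our first result determines the deterministic exponent of local minimization in dimension three.

\begin{theorem}[Local Minima]\label{thm:localmin}
For all sufficiently small $\eps$, every deterministic algorithm for $\mathsf{3D\text{-}LocalMin}$ makes in the worst case
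\[
\Omega\!\left(\frac{\eps^{-2}}{\log^3(1/\eps)}\right)\text{ queries if }K=\R^3,
\qquad
\Omega\!\left(\frac{\eps^{-1}}{\log^3(1/\eps)}\right)\text{ queries if }K=[0,1]^3 .
\]
There are deterministic algorithms that use $O(\eps^{-2})$ and $O(\eps^{-1})$ queries, respectively.
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lower}. The upper bounds are routine adaptations of local search and of the cut-and-flow algorithm of \cite{BM20}, and appear in Appendix~\ref{app:upper}.

Our second result concerns the usual notion of stationarity. It is proved in Section~\ref{sec:onesided}.

\begin{theorem}[One-Sided Smoothness]\label{thm:onesided}
Both lower bounds of Theorem~\ref{thm:localmin} hold for $\mathsf{3D\text{-}UpperStationary}$, even when $f$ is promised to be $C^\infty$.
\end{theorem}

On an upper $1$-smooth function, a unit gradient step decreases the value by at least $\|\nabla f(x)\|^2/2$. So gradient descent matches the bound on $\R^3$ up to the logarithmic factor.

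Let us compare with the closest earlier work. Theorems 2 and 4 of \cite{OPW26} give deterministic lower bounds of $\widetilde\Omega(\eps^{-(5-\sqrt{17})})$ on $[0,1]^3$ and $\widetilde\Omega(\eps^{-(\sqrt{17}-1)/2})$ on $\R^3$ for stationary points of smooth functions. These carry over to both of our problems, by Fact~\ref{fact:compare} and by inclusion of the function classes. Their adversary extends a path after each block of queries while preserving the earlier answers, and so does ours. The new ingredient is that our adversary lowers the function along \emph{all} continuations of the path that are still possible. This limits the damage that one query can do, and it allows the path to pass through regions that the algorithm has already probed densely.

\begin{remark}[Higher Dimensions]
Let $d\ge4$ and $p_d=2(d-1)/(d+1)$. The same two theorems of \cite{OPW26} show that a deterministic algorithm needs $\widetilde\Omega(\eps^{-p_d})$ queries on $[0,1]^d$ and $\widetilde\Omega(\eps^{-2})$ queries on $\R^d$ to find an $\eps$-stationary point. Together with Fact~\ref{fact:compare}, Theorem~\ref{thm:localmin}, and Appendix~\ref{app:upper}, this shows that the deterministic exponents for $\eps$-local minima are $p_d$ and $2$ for every $d\ge3$.
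\end{remark}

\begin{remark}[What Remains Open]\label{rem:open}
The smooth functions in our proof may have saddle points where two valleys meet, and we do nothing to hide them. Hence Theorem~\ref{thm:localmin} gives no lower bound for condition \eqref{eq:relaxed} with $\kappa>0$. In Theorem~\ref{thm:onesided} the saddles are hidden on very sharp ridges, which a two-sided Hessian bound would forbid.
\end{remark}

\section{Proof Outline}

This section is informal. After rescaling, the accuracy and the smoothness are constants, and the goal is to withstand about $N/\log^3N$ queries with a function that decreases by only $N$. The function is a lower envelope of paraboloids. It has a valley that descends with constant slope along a path, and all its solutions lie near the end of the path, which we call the \emph{sink}. The path is monotone in the third coordinate and advances by $\Theta(\log^3N)$ per query.

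\paragraph{Why three dimensions are critical.} Suppose a query is answered with a value that is $r$ higher than the valley will be when it passes nearby. The path must then stay at distance about $\sqrt r$ from that point. While the sink travels a distance $r$, the algorithm makes almost $r$ queries, which can block a total cross-section of almost $r^2$. This is also the whole cross-section available to the path. So we can lose only logarithmic factors, and we have to control all scales $r$ at once.

The construction has three steps.
\begin{enumerate}
\item (Steering the path) We study a game in which an opponent places discs of radius $O(\sqrt r)$ at distance $r$ ahead of the sink. We show that the path can avoid all of them. The path is a sum of tent functions at $\log N$ scales, and its coefficients are chosen by the method of conditional expectations \cite{ES73}. The game is a relative of the three-dimensional angel problem \cite{BL06,Kut05}, whose solutions also work scale by scale. See Section~\ref{sec:game}.

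\item (Digging the valleys) Around every continuation of the path that is still possible we dig a valley that drains \emph{backwards} into the sink. At distance $r$ from the sink it has a floor of width about $\sqrt r$, at height $r$ above the sink. As the sink approaches, the floor becomes lower and narrower. See Section~\ref{sec:valleys}.

\item (Smoothing) We round the ridges of the envelope by the regularization of Lasry and Lions \cite{LL86}. For envelopes of paraboloids this is closely related to Edelsbrunner's skin surfaces \cite{Ede99}. See Sections~\ref{sec:smooth} and~\ref{sec:correct}.
\end{enumerate}

\paragraph{The Key Technical Challenges.} The first difficulty is that high answers can spread. A query close to an old, high query must also receive a high answer, so it appears to block a large ball even if it was made only recently. The wide floors remove this problem. Outside a ball of radius $O(\sqrt r)$, making a floor lower and narrower never decreases the function. Thus a query rules out only the continuations that come within $O(\sqrt r)$ of it, \emph{whatever its answer was}.

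The second difficulty is that there are many more discs than a union bound can handle. We use a separate potential for each coefficient and fix coarse coefficients before fine ones. Then each disc is affected by only a total probability mass of $O(\log^3N)/s$, where $s$ is the minimum advance per query.

\section{Query Lower Bound for 3D Local Minimization}\label{sec:lower}

We write points of $\R^3$ as $(a,z)$ with $a\in\R^2$, and call $z$ the \emph{height}. Fix a large integer $n$ and set
\[
N=2^n,\qquad s=5\cdot10^6(n+1)^3,\qquad T=\lfloor N/(2s)\rfloor .
\]
We assume that $n$ is large enough that $T\ge2$.

\subsection{Step I: Steering a Path Around Obstacles}\label{sec:game}

\paragraph{Paths.} For a \emph{level} $k\in\{0,\dots,n\}$ and $j\in\Z$, define an interval, a tent function, and a \emph{deadline} by
\[
I_{k,j}=\big[(j-\tfrac12)2^k,(j+\tfrac12)2^k\big),\qquad
t_{k,j}(z)=\big(2^{k-1}-|z-j2^k|\big)_+,\qquad
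\tau_{k,j}=(j-\tfrac32)2^k .
\]
The intervals of one level partition $\R$, and $t_{k,j}$ vanishes outside $I_{k,j}$. Each interval that meets $[0,2N]$ carries a \emph{coefficient} $\xi_{k,j}$, which ranges over the closed disc of radius $1/(n+1)$ about the origin of $\R^2$. A choice of all coefficients defines a \emph{path}
\[
g(z)=\sum_{k,j}\xi_{k,j}\,t_{k,j}(z),\qquad \Gamma_g(z)=(g(z),z),\qquad z\in[0,2N].
\]
Each level contributes a $1/(n+1)$-Lipschitz function. So $g$ is $1$-Lipschitz and $\Gamma_g$ is $\sqrt2$-Lipschitz.

The deadline $\tau_{k,j}$ lies $2^k$ before the left endpoint of $I_{k,j}$. This has two consequences.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The coefficients with deadline at most $\zeta$ determine $g$ on $[0,\zeta]$.
\item\label{D2} If $k'>k$ and $I_{k',j'}$ meets $I_{k,j}$, then $\tau_{k',j'}<\tau_{k,j}$.
\end{enumerate}
For \ref{D2}, let $b$ be the left endpoint of $I_{k,j}$. The left endpoint of $I_{k',j'}$ is less than $b+2^k$, so $\tau_{k',j'}<b+2^k-2^{k+1}=\tau_{k,j}$.

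\begin{definition}[Obstacle Game]
The game is played by a \emph{builder} and an \emph{opponent} for finitely many rounds. Round $i$ has three moves.
\begin{enumerate}
\item The opponent announces a time $\zeta_i\ge\zeta_{i-1}+s$, where $\zeta_0=0$.
\item The builder fixes all remaining coefficients whose deadline is at most $\zeta_i$.
\item The opponent may place an \emph{obstacle} $(a_i,h_i)\in\R^2\times[0,2N]$ whose \emph{lead} $D_i=h_i-\zeta_i$ is at least $s/16$.
\end{enumerate}
When the opponent stops, the builder fixes the remaining coefficients. A path $g$ \emph{avoids} obstacle $i$ if $\|g(h_i)-a_i\|\ge8\sqrt{D_i}$.
\end{definition}

\begin{lemma}\label{lem:game}
The builder has a strategy whose final path avoids all obstacles and satisfies $g(0)=0$.
\end{lemma}

\begin{proof}
\emph{Pivots.} Consider obstacle $i$ and let $k=\lfloor\log_2D_i\rfloor-2$, so that $0\le k\le n-1$. The level-$m$ tent whose interval contains $h_i$ has value $2^{m-1}-\dist(h_i,2^m\Z)$ there. If $\dist(h_i,2^k\Z)\le2^{k-2}$, this value is at least $2^{k-2}$ for $m=k$. Otherwise $\dist(h_i,2^{k+1}\Z)<2^k-2^{k-2}$, and the value is at least $2^{k-2}$ for $m=k+1$. Let $m_i$ be the level so obtained, and call the coefficient of that tent the \emph{pivot} of obstacle $i$. The tent of the pivot has value more than $D_i/32$ at $h_i$, and
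\begin{equation}\label{eq:lead}
2^{m_i+1}\le D_i<2^{m_i+3}.
\end{equation}
The deadline of the pivot exceeds $h_i-2^{m_i+1}$, which is at least $\zeta_i$. So the pivot is not yet fixed when the obstacle is placed.

\emph{Failure probabilities.} For $0\le m\le n+1$, let $q_i^{(m)}$ be the probability that the path fails to avoid obstacle $i$ when the coefficients of level at least $m$ take the values chosen by the builder and all other coefficients are independent and uniform in their discs. Thus $q_i^{(0)}\in\{0,1\}$ records the actual outcome. Given all other coefficients, failure confines the pivot to a disc of radius at most $256/\sqrt{D_i}$. By \eqref{eq:lead},
\begin{equation}\label{eq:prob}
q_i^{(m_i+1)}\le\frac{2^{16}(n+1)^2}{D_i}\le\frac{2^{15}(n+1)^2}{2^{m_i}} .
\end{equation}

\emph{The strategy.} The builder fixes the coefficients in order of deadline. Say that obstacle $i$ is \emph{relevant} to $\xi_{m,j}$ if $h_i\in I_{m,j}$ and $m_i\ge m$. In that case \ref{D2} shows that $\tau_{m,j}$ is at least the deadline of the pivot of $i$, which exceeds $\zeta_i$. So all relevant obstacles have been placed by the time $\xi_{m,j}$ is fixed. Again by \ref{D2}, all coefficients of higher level whose intervals meet $I_{m,j}$ have been fixed by then.

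For a relevant obstacle $i$, the number $q_i^{(m)}$ is therefore a known function of $\xi_{m,j}$, and its average over the disc is $q_i^{(m+1)}$. The builder chooses $\xi_{m,j}$ so that
\begin{equation}\label{eq:choice}
\sum_{i\text{ relevant to }\xi_{m,j}}q_i^{(m)}\ \le\sum_{i\text{ relevant to }\xi_{m,j}}q_i^{(m+1)} ,
\end{equation}
and takes $\xi_{m,j}=0$ if no obstacle is relevant. No obstacle is relevant to a coefficient with a negative deadline, so $g(0)=0$.

\emph{Analysis.} Fix an obstacle and let $h$ be its height. Put $J_{-1}=\{h\}$, and for $0\le m\le n$ let $J_m$ be the union of the level-$m$ intervals that meet $J_{m-1}$. Then $J_{m-1}\subseteq J_m\subseteq(h-2^{m+1},h+2^{m+1})$. Define
\[
S_m=\sum_{i:\ h_i\in J_m,\ m_i\ge m}q_i^{(m)}\quad(0\le m\le n),\qquad S_{n+1}=0 .
\]
Summing \eqref{eq:choice} over the intervals that make up $J_m$ gives
\begin{equation}\label{eq:recursion}
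S_m\le S_{m+1}+\sum_{i:\ h_i\in J_m,\ m_i=m}q_i^{(m+1)} .
\end{equation}
By \eqref{eq:lead}, each obstacle in the last sum was placed at a time $\zeta_i\in(h-10\cdot2^m,h)$. So the sum has at most $1+10\cdot2^m/s$ terms. If it is nonempty, then $s\le16D_i<128\cdot2^m$ for one of its obstacles, and hence it has at most $138\cdot2^m/s$ terms. By \eqref{eq:prob}, the sum is at most $138\cdot2^{15}(n+1)^2/s$. Applying \eqref{eq:recursion} for $m=0,\dots,n$ yields
\[
S_0\le\frac{138\cdot2^{15}(n+1)^3}{s}<1 .
\]
The outcome $q_i^{(0)}\in\{0,1\}$ of the fixed obstacle is one of the terms of $S_0$, so it equals $0$.
\end{proof}

\subsection{Step II: From Paths to Valleys}\label{sec:valleys}

A \emph{center} is a pair $(p,v)\in\R^3\times\R$. A nonempty compact set $P$ of centers defines the \emph{envelope}
\[
F(y)=\min_{(p,v)\in P}\Big(v+\tfrac12\|y-p\|^2\Big).
\]
A center that attains this minimum is \emph{active} at $y$.

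\begin{definition}[Valley]
Let $\rho(\ell)=2\sqrt{\ell+1}-2$ for $\ell\ge0$. The \emph{valley} of a path $g$ at time $\zeta\in[0,N]$ is the set $V(g,\zeta)$ of all centers $(p,v)$ for which there is $z\in[0,N]$ such that
\[
\|p-\Gamma_g(z)\|\le\rho(\ell)\qquad\text{and}\qquad v=-z+2\ell,\qquad\text{where }\ell=(z-\zeta)_+ .
\]
\end{definition}

The function $\rho$ is increasing and $1$-Lipschitz, and $\rho(0)=0$. The value $v$ decreases with slope one until $z=\zeta$, where it equals $-\zeta$, and then increases with slope one.

\paragraph{The adversary.} The adversary plays both sides of the obstacle game, using the strategy of Lemma~\ref{lem:game} for the builder. Set $P_0=\emptyset$. Round $i\in\{1,\dots,T\}$ proceeds as follows.
\begin{enumerate}
\item Receive a point $x_i\in\R^3$. Choose $\zeta_i\in\{(2i-1)s,\,2is\}$ at distance at least $s/2$ from the height of $x_i$. Let the builder fix the coefficients with deadline at most $\zeta_i$.
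\item Let $\calC_i$ be the set of paths that agree with all fixed coefficients and avoid all obstacles placed so far. Put
\[
P_i=P_{i-1}\cup\bigcup_{g\in\calC_i}V(g,\zeta_i),
\]
and let $F_i$ be the envelope of $P_i$. The \emph{sink} is $\sigma_i=\Gamma_g(\zeta_i)$ for $g\in\calC_i$.
\item Receive a point $y_i=(a_i,h_i)$ with $\|y_i-\sigma_i\|\ge s/4$. If $\zeta_i+s/16\le h_i\le2N$, place the obstacle $(a_i,h_i)$.
\end{enumerate}

The times satisfy $\zeta_i\ge\zeta_{i-1}+s$ and $\zeta_i\le N$. The set $\calC_i$ is nonempty by Lemma~\ref{lem:game}, because the opponent could stop at this point. It is defined by closed conditions on finitely many coefficients, so $P_i$ is compact. By \ref{D1}, all paths in $\calC_i$ agree on $[0,\zeta_i]$. In particular, $\sigma_i$ is well defined and $g(0)=0$ for all $g\in\calC_i$. Finally, $\calC_1\supseteq\calC_2\supseteq\cdots$ and $F_1\ge F_2\ge\cdots$.

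\begin{proposition}\label{prop:adversary}
For every $i\in\{1,\dots,T\}$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $\|x_i-\sigma_i\|\ge s/2$.
\item\label{b} The set $P_i$ contains $(0,0)$ and $(\sigma_i,-\zeta_i)$. Every $(p,v)\in P_i$ satisfies $v\ge-\zeta_i\ge-N$ and $p\in[-3N/2,3N/2]^3$.
\item\label{c} $F_j(y_i)=F_i(y_i)$ for all $j\ge i$.
\item\label{d} If $(p,v)\in P_i$ is active at a point $y$, then $\|y-p\|\ge\min\{1/3,\|y-\sigma_i\|\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part \ref{a} holds because $\sigma_i$ has height $\zeta_i$. Part \ref{b} follows from the definition of a valley, using $\|g(z)\|\le z\le N$ and $\rho(N)\le N/2$.

\emph{Part \ref{c}.} Fix $j>i$, a path $g\in\calC_j$, and $z\in[0,N]$. Put $r=\|y_i-\Gamma_g(z)\|$ and $\ell=(z-\zeta_i)_+$. We claim that
\begin{equation}\label{eq:clear}
\ell>0\quad\Longrightarrow\quad r\ge4\sqrt{\ell+1}.
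\end{equation}
Suppose instead that $\ell>0$ and $r<4\sqrt{\ell+1}$. Since $\Gamma_g(\zeta_i)=\sigma_i$, we have
\[
s/4\le\|y_i-\sigma_i\|<4\sqrt{\ell+1}+\sqrt2\,\ell .
\]
As $s\ge5\cdot10^6$, this forces $\ell>s/8$, and then $|h_i-z|\le r<\ell/3$. It follows that $D_i=h_i-\zeta_i>2\ell/3>s/16$ and $h_i\le2N$, so the obstacle $(a_i,h_i)$ was placed. Moreover $\ell+1\le2D_i$, and therefore
\[
\|g(h_i)-a_i\|\le|h_i-z|+\|g(z)-a_i\|\le\sqrt2\,r<4\sqrt{2(\ell+1)}\le8\sqrt{D_i}.
\]
This contradicts $g\in\calC_j$ and proves \eqref{eq:clear}.

Now consider the centers of $V(g,\zeta)$ that arise from this value of $z$. The least value of $v+\frac12\|y_i-p\|^2$ among them is $-z+\psi((z-\zeta)_+)$, where
\[
\psi(u)=2u+\tfrac12\big(r-\rho(u)\big)_+^2 .
\]
If $\ell>0$ and $u\in[0,\ell]$, then \eqref{eq:clear} gives $r-\rho(u)>2\sqrt{u+1}$, so
\[
\psi'(u)=2-\frac{r-\rho(u)}{\sqrt{u+1}}<0 .
\]
Since $(z-\zeta_j)_+\le\ell$, we obtain $\psi((z-\zeta_j)_+)\ge\psi(\ell)$. This is also true when $\ell=0$. Because $g\in\calC_i$, we have $-z+\psi(\ell)\ge F_i(y_i)$. Hence no center added in round $j$ lowers the envelope at $y_i$.

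\emph{Part \ref{d}.} If $p=\sigma_i$ there is nothing to prove, so assume $p\ne\sigma_i$. We show that for every sufficiently small $u>0$ there is a center $(p',v-u)\in P_i$ with $\|p'-p\|\le3u$. Let $(p,v)$ arise from the height $z$ in the valley $V(g,\zeta_k)$, where $k\le i$ and $g\in\calC_k$.
\begin{itemize}
\item Suppose $z>\zeta_k$, and write $p=\Gamma_g(z)+w$. For $u\le z-\zeta_k$, let $w'$ be the projection of $w$ onto the ball of radius $\rho(z-u-\zeta_k)$ about the origin. Then $\|w'-w\|\le u$, and $p'=\Gamma_g(z-u)+w'$ works.
\item Suppose $z\le\zeta_k$, and take any $g'\in\calC_i\subseteq\calC_k$. Then $p=\Gamma_{g'}(z)$ and $v=-z$. Since $p\ne\sigma_i$, we have $z<\zeta_i$. For $u\le\zeta_i-z$, the point $p'=\Gamma_{g'}(z+u)$ works.
\end{itemize}
As $(p,v)$ is active at $y$,
\[
0\le-u+\tfrac12\|y-p'\|^2-\tfrac12\|y-p\|^2\le-u+3u\|y-p\|+\tfrac92u^2 .
\]
Dividing by $u$ and letting $u\to0$ gives $\|y-p\|\ge1/3$.
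\end{proof}

\subsection{Smoothing the Envelope}\label{sec:smooth}

For a set of centers $P$ with envelope $F$, define
\begin{equation}\label{eq:G}
G(x)=\max_{y\in\R^3}\big(F(y)-\|y-x\|^2\big).
\end{equation}

\begin{lemma}\label{lem:smooth}
The maximum in \eqref{eq:G} is attained at a unique point $y(x)$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} $G$ is $2$-smooth and $\nabla G(x)=2(y(x)-x)$.
\item\label{ii} $y(x)=y$ if and only if $2x-y$ lies in the convex hull of the points $p$ of the centers active at $y$.
\item\label{iii} $G\ge F$, and $G(p)\le v$ for every $(p,v)\in P$.
\item\label{iv} Let $F'\le F$ be another envelope, with smoothing $G'$. If $F'(y(x))=F(y(x))$, then $G'(x)=G(x)$ and $\nabla G'(x)=\nabla G(x)$.
\item\label{v} If $(\sigma,v_0)\in P$ has the least value $v_0$ among all centers, then $\|x-\sigma\|\le2\|y(x)-\sigma\|$.
\end{enumerate}
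\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:convex} to
\[
\Phi(y)=\tfrac12\|y\|^2-F(y)=\max_{(p,v)\in P}\big(\langle p,y\rangle-v-\tfrac12\|p\|^2\big).
\]
Expanding the squares gives $F(y)-\|y-x\|^2=\|x\|^2-\Phi(y)-\frac12\|y-2x\|^2$. Hence $G(x)=\|x\|^2-M(2x)$ and $y(x)=\prox(2x)$, which proves uniqueness and \ref{ii}. It also gives $\nabla G(x)=2\prox(2x)-2x$, which proves \ref{i}.

For \ref{iii}, take $y=x$ in \eqref{eq:G}, and note that $F(y)-\|y-p\|^2\le v$ for all $y$. For \ref{iv}, the point $y(x)$ is still the maximizer when $F$ is replaced by $F'$, and we apply \ref{i}. For \ref{v}, write $y=y(x)$. Comparing $y$ with $x$ in \eqref{eq:G} gives
\[
\|y-x\|^2\le F(y)-F(x)\le\big(v_0+\tfrac12\|y-\sigma\|^2\big)-v_0 ,
\]
and the claim follows from the triangle inequality.
\end{proof}

\subsection{Correctness}\label{sec:correct}

Let $G_i$ be the smoothing of $F_i$. We now show that $G_i$ has no solutions away from the sink, either in the interior of the domain or on its boundary.

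\begin{lemma}[Location of Solutions]\label{lem:nosolution}
Let $K'\supseteq[-2N,2N]^3$ be convex, and let $\delta=1/12$. For every $x\in K'$ with $\|x-\sigma_i\|\ge1$ there is $x'\in K'$ with $\|x'-x\|=\delta$ and $G_i(x')\le G_i(x)-\delta^2$.
\end{lemma}

\begin{proof}
Let $y=y(x)$ be the maximizer for $G_i$, and put $\bar p=2x-y$ and $w=\nabla G_i(x)$. By Lemma~\ref{lem:smooth},
\[
w=y-\bar p=2(x-\bar p),
\]
and $\bar p$ is a convex combination of points $p$ of centers active at $y$. In particular $\bar p\in[-3N/2,3N/2]^3$. Lemma~\ref{lem:smooth}\ref{v} and Proposition~\ref{prop:adversary}\ref{b} give $\|y-\sigma_i\|\ge1/2$. So by Proposition~\ref{prop:adversary}\ref{d}, each of these points $p$ satisfies $\|y-p\|\ge1/3$.

\emph{Case I: $\|w\|\ge2\delta$.} The point $x'=x-\delta w/\|w\|$ lies on the segment from $x$ to $\bar p$, so it belongs to $K'$. By $2$-smoothness,
\[
G_i(x')\le G_i(x)-\delta\|w\|+\delta^2\le G_i(x)-\delta^2 .
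\]

\emph{Case II: $\|w\|<2\delta$.} Since $\bar p$ is an average of active points, one of them satisfies $\langle w,p-\bar p\rangle\le0$. For this point,
\[
\|p-\bar p\|\ge\|p-y\|-\|w\|\ge\tfrac13-2\delta=2\delta .
\]
Let $e=(p-\bar p)/\|p-\bar p\|$ and $x'=x+\delta e$. Then $\|x'-\bar p\|\le2\delta$, so $x'\in K'$. The point $2x'-y=\bar p+2\delta e$ lies on the segment from $\bar p$ to $p$. Lemma~\ref{lem:smooth}\ref{ii} therefore gives $y(x')=y$, and
\[
G_i(x')=F_i(y)-\|y-x-\delta e\|^2=G_i(x)+\delta\langle w,e\rangle-\delta^2\le G_i(x)-\delta^2 .\qedhere
\]
\end{proof}

\subsection{Completing the Proof}\label{sec:complete}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:localmin}]
Let $R=1/(12\eps)$, and choose the parameters as follows.
\begin{itemize}
\item If $K=\R^3$, let $c=0$ and let $N$ be the largest power of two that is at most $R^2$.
\item If $K=[0,1]^3$, let $c$ be the center of the cube and let $N$ be the largest power of two that is at most $R/4$.
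\end{itemize}
In both cases $K'=R(K-c)$ is convex and contains $[-2N,2N]^3$. To a function $G$ on $\R^3$ we associate
\begin{equation}\label{eq:rescale}
f(x)=\frac{G\big(R(x-c)\big)}{2R^2}.
\end{equation}
A query to $f$ is equivalent to a query to $G$, so we regard a deterministic algorithm $A$ as querying $G$ on $K'$.

Give the $i$th query $x_i$ of $A$ to the adversary, and answer with $G_i(x_i)$ and $\nabla G_i(x_i)$. Let $y_i$ be the maximizer in \eqref{eq:G} for $G_i(x_i)$. By Proposition~\ref{prop:adversary}\ref{a},\ref{b} and Lemma~\ref{lem:smooth}\ref{v}, we have $\|y_i-\sigma_i\|\ge s/4$, as the adversary requires. If $A$ stops after fewer than $T$ queries, use its output as $x_i$ in all remaining rounds.

Let $G=G_T$. By Proposition~\ref{prop:adversary}\ref{c} and Lemma~\ref{lem:smooth}\ref{iv}, all answers agree with $G$. The function $f$ in \eqref{eq:rescale} is $1$-smooth. By Proposition~\ref{prop:adversary}\ref{b} and Lemma~\ref{lem:smooth}\ref{iii}, we have $G(0)\le0$ and $G\ge-N$. So when $K=\R^3$ we get $f(0)-\inf f\le N/(2R^2)\le1$. Hence $f$ is a valid input, and the execution we simulated is that of $A$ on $f$.

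Suppose that $A$ stops after fewer than $T$ queries. Its output is then $x_T$, and $\|x_T-\sigma_T\|\ge s/2\ge1$. Lemma~\ref{lem:nosolution} provides a feasible point which, in the original coordinates, is at distance $\delta/R=\eps$ from the output and is lower by at least $\delta^2/(2R^2)=\eps^2/2$. So the output is not an $\eps$-local minimum.

A correct algorithm therefore makes at least $T=\Omega(N/\log^3N)$ queries on $f$. Since $N=\Theta(\eps^{-2})$ on $\R^3$ and $N=\Theta(\eps^{-1})$ on the cube, both bounds follow.
\end{proof}

\section{Query Lower Bound under One-Sided Smoothness}\label{sec:onesided}

We use the same adversary, but we answer directly from the envelope and postpone the smoothing until the algorithm has stopped.

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Choose $R$, $c$, $N$, and $K'$ as in Section~\ref{sec:complete}. Set $x_1=0$, and let $x_2,x_3,\dots,x_T$ be the queries of the algorithm. If it stops early, use its output in all remaining rounds.

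In round $i$, choose a center $(p_i,v_i)\in P_i$ that is active at $x_i$, and answer with the value $F_i(x_i)$ and the gradient $x_i-p_i$. Take $y_i=x_i$, which is allowed by Proposition~\ref{prop:adversary}\ref{a}. If $x_i$ repeats an earlier point, reuse the earlier center, which is still active by Proposition~\ref{prop:adversary}\ref{c}. By Proposition~\ref{prop:adversary}\ref{a},\ref{d},
\begin{equation}\label{eq:biggrad}
\|x_i-p_i\|\ge1/3\qquad\text{for all }i .
\end{equation}

We construct a function that agrees with these answers. Let
\[
Q_i(x)=v_i+\tfrac12\|x-p_i\|^2+\tfrac12\|x-x_i\|^2,\qquad H=\min_{1\le i\le T}Q_i .
\]
By Proposition~\ref{prop:adversary}\ref{c}, we have $Q_i(x_i)=F_i(x_i)=F_T(x_i)$. Also $\nabla Q_i(x_i)=x_i-p_i$. If $x_j\ne x_i$, then
\[
Q_j(x_i)>v_j+\tfrac12\|x_i-p_j\|^2\ge F_T(x_i)=Q_i(x_i),
\]
and if $x_j=x_i$, then $Q_j=Q_i$. Hence $H=Q_i$ in a neighborhood of $x_i$. Moreover $H\ge-N$.

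The function $H(x)-\|x\|^2$ is a minimum of finitely many affine functions, so it is concave and Lipschitz. Convolve it with an even, nonnegative $C^\infty$ bump of integral one, add $\|x\|^2$ back, and call the result $G$. Then $G$ is $C^\infty$ and $\nabla^2G\preceq2I$. The convolution preserves affine functions. So if the support of the bump is small enough, then $G=Q_i$ near each $x_i$ and $G\ge H-1$ everywhere.

Thus $G$ agrees with all answers, $G(0)=F_1(0)\le0$, and $G\ge-N-1$. The function $f$ in \eqref{eq:rescale} is upper $1$-smooth. When $K=\R^3$ it satisfies $f(0)-\inf f\le(N+1)/(2R^2)\le1$. So it is a valid input.

If the algorithm makes at most $T-2$ queries, its output is $x_T$. The point $p_T$ belongs to $K'$, and by \eqref{eq:biggrad},
\[
\langle\nabla G(x_T),p_T-x_T\rangle=-\|p_T-x_T\|^2\le-\tfrac13\|p_T-x_T\| .
\]
In the original coordinates, $f$ has slope at most $-1/(6R)=-2\eps$ in a feasible direction at the output. So the output is not $\eps$-stationary, and a correct algorithm makes at least $T-1$ queries.
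\end{proof}

\subsection*{AI Disclosure}

This paper was written by an AI model. Its proofs have not been refereed or formally verified.

\appendix

\section{Proof of the Upper Bounds in Theorem~\ref{thm:localmin}}\label{app:upper}

We prove the bounds in every fixed dimension $d\ge3$, with constants that depend on $d$. Recall that $p_d=2(d-1)/(d+1)$, so $p_3=1$. Throughout, $f$ is $1$-smooth.

\begin{lemma}\label{lem:cover}
Suppose that a nonempty compact set $S\subseteq K$ is covered by $m$ closed balls of radius $r$ with centers in $K$. With $m$ queries one can find $x\in S$ with $f(x)\le\min_Sf+r^2$.
\end{lemma}

\begin{proof}
Query the centers. On each ball, the linear Taylor model at its center differs from $f$ by at most $r^2/2$. Minimize each model over the part of $S$ in its ball, and return the point with the least model value.
\end{proof}

\paragraph{Local steps.} Given $x\in K$, apply Lemma~\ref{lem:cover} with $r=\eps/4$ to the set $S=\{y\in K:\|y-x\|\le\eps\}$, and query the resulting point $x'$. If $f(x')>f(x)-\eps^2/4$, then $\min_Sf>f(x)-5\eps^2/16$, so $x$ is an $\eps$-local minimum and we stop. Otherwise we move to $x'$. A local step uses $O(1)$ queries. It either finishes or decreases $f$ by at least $\eps^2/4$ while moving a distance of at most $\eps$.

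\paragraph{The whole space.} Starting from the origin, at most $4\eps^{-2}+1$ local steps are made. This gives the bound $O(\eps^{-2})$.

\paragraph{The cube.} We maintain a box $B\subseteq[0,1]^d$ and a point $x\in B$ such that
\begin{equation}\label{eq:invariant}
f(x)<f(y)\qquad\text{for all }y\in[0,1]^d\setminus B\text{ with }\dist(y,B)\le\eps .
\end{equation}
Initially $B$ is the whole cube. Under \eqref{eq:invariant}, local steps stay in $B$, and replacing $x$ by a lower point of $B$ preserves the invariant.

Let $b$ be the longest side of $B$. While $b\ge\eps$, put $\eta=\eps^2(b/\eps)^{p_d}$, so that $\eps\le\sqrt\eta\le b$, and do the following.
\begin{enumerate}
\item Let $S$ be the set of points of $B$ within distance $\eps$ of the hyperplane that bisects a longest side. It is covered by $O((b/\sqrt\eta)^{d-1})=O((b/\eps)^{p_d})$ balls of radius $\sqrt\eta$. Use Lemma~\ref{lem:cover} to find a point of $S$ with value at most $\min_Sf+\eta$, and move to it if it is lower than $x$.
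\item Make $\lfloor4\eta/\eps^2\rfloor+1$ local steps. If none of them finishes, then $f(x)<\min_Sf$.
\item Replace $B$ by the half that contains $x$.
\end{enumerate}
A point outside the new box and within distance $\eps$ of it lies either outside the old box or in $S$. So \eqref{eq:invariant} is preserved. An iteration costs $O((b/\eps)^{p_d})$ queries, and $b$ is halved every $d$ iterations. The total cost is therefore $O(\eps^{-p_d})$.

Once $b<\eps$, Lemma~\ref{lem:cover} finds a point of $B$ with value at most $\min_Bf+\eps^2$ using $O(1)$ queries. We move to it if it is lower than $x$. Local steps stay in $B$, so at most four further steps can decrease $f$, and the algorithm finishes. \qed

\end{document}
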